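\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\jp}[1]{\langle#1\rangle_r}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Pol}{\mathcal{P}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bfseries Sobolev algebras on compact Lie groups and quantum metric spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be a subelliptic Laplacian of local dimension $d$ on a compact connected Lie group $G$. We give a short proof of Arhancet's theorem that the seminorm $\norm{\Delta^{\alpha/2}f}_p$ makes $C(G)$ a quasi-Leibniz quantum compact metric space when $1<p<\infty$ and $p>d/\alpha$. The fractional Leibniz rule is proved here rather than quoted. Starting from the classical bounds on the volume of balls and on the heat kernel, the argument needs no Riesz transform, square function, maximal inequality or interpolation theorem. It is the same for every $\alpha>0$.
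\end{abstract}

\tableofcontents

\section{Introduction}

Let $1<p<\infty$ and $\alpha>0$. On $\mathbb{R}^n$, the functions with $\alpha$ derivatives in $L^p$ form an algebra when $\alpha p>n$, by a theorem of Strichartz \cite{Str67}. The work of Kato and Ponce \cite{KaP88} and of Gulisashvili and Kon \cite{GuK96} led to the more precise inequality
\begin{equation}\label{Leibniz}
\norm{\Delta^{\frac\alpha2}(fg)}_p
\leq C\big(\norm{\Delta^{\frac\alpha2}f}_p\norm{g}_\infty+\norm{f}_\infty\norm{\Delta^{\frac\alpha2}g}_p\big).
\end{equation}
For a subelliptic Laplacian $\Delta=-(X_1^2+\cdots+X_m^2)$ on a Lie group of polynomial growth, \eqref{Leibniz} is due to Coulhon, Russ and Tardivel-Nachef \cite{CRT01}, for $\alpha\leq1$ in general and for all $\alpha$ on nilpotent groups. Their proof rests on square functions and Riesz transforms. Later approaches to the algebra property \cite{BCF16,BeF18,BPTV19,Cal26} also go through square functions or paraproducts.

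Inequalities of this shape occur among the axioms of noncommutative metric geometry. Following Connes \cite{Con89}, Rieffel \cite{Rie98} studied the seminorms on a unital $\mathrm{C}^*$-algebra whose dual distance metrizes the weak* topology of the state space. Latr\'emoli\`ere's quasi-Leibniz quantum compact metric spaces \cite{Lat16} are those for which the seminorm is also lower semicontinuous and satisfies a product rule.

Arhancet joined the two subjects in \cite[Theorem 4.6]{Arh22}. If $G$ is compact and connected, $d$ is the local dimension, $0<\alpha\leq1$ (or $\alpha>0$ and $G$ is nilpotent) and $p>d/\alpha$, then $f\mapsto\norm{\Delta^{\alpha/2}f}_p$ is such a seminorm on $C(G)$. His proof quotes \eqref{Leibniz} from \cite{CRT01}. It identifies the null space through the Riesz transform estimates of \cite{Ale92}. It obtains compactness from a theorem of Junge and Mei \cite{JuM10}, combined with the interpolation theorem for compact operators of Cwikel and Kalton \cite{CwK95}.

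We prove this theorem, for every $\alpha>0$, without any of these results. The metric part takes a few lines: $\Delta^{-\alpha/2}$ is the convolution by a function of $L^{p^*}(G)$, where $\frac1p+\frac1{p^*}=1$, so the Arzel\`a-Ascoli theorem applies. The main point is that the hypothesis $\alpha p>d$ also makes \eqref{Leibniz} elementary. For $|f|\leq1$, we bound the contribution of the scale $r$ to the defect $\Delta^{\alpha/2}(f^2)-2f\Delta^{\alpha/2}f$ pointwise, in terms of one weighted average $w_r$ of $\Delta^{\alpha/2}f$. Since $\alpha p>d$, this average grows at least like a positive power of $r$. The scales can then be summed with H\"older's inequality and Fubini's theorem.

The inequality itself is not new. On a compact group, even the case $\alpha>1$ follows from the inhomogeneous estimate of \cite{CRT01} by subtracting means. The papers quoted above also treat $\alpha p\leq d$ and non-compact groups, which we do not. Several of our devices are classical as well. The reproducing formula \eqref{Calderon} is the one behind semigroup paraproducts \cite{BCF16}. The Leibniz defect was estimated by Kenig, Ponce and Vega \cite{KPV93}; see \cite{CaG26} for pointwise identities. Balancing two bounds at a scale depending on the point is Hedberg's method \cite{Hed72}, and Maz'ya and Shaposhnikova \cite{MaS02} used pointwise inequalities of this kind, with the maximal function, for compositions in fractional Sobolev spaces. Our polynomial weights are in the manner of Peetre \cite{Pee75}, and the scale at which $w_r=1$ is an analogue of Shen's critical radius \cite{She95}. What we add is their combination in Lemmas \ref{lem-defect} and \ref{lem-sum}.

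\paragraph{Structure of the paper}
Section \ref{sec-prelim} states the classical facts that we use. Section \ref{sec-Leibniz} proves \eqref{Leibniz} for trigonometric polynomials. Section \ref{sec-metric} contains the compactness argument and the theorem, followed by two remarks showing that the range of $p$ cannot be enlarged.

\section{Preliminaries on Lie groups and fractional powers}
\label{sec-prelim}

Throughout, $G$ is a non-trivial compact connected Lie group with neutral element $e$ and normalized Haar measure. The left-invariant vector fields $X_1,\dots,X_m$ are linearly independent and generate its Lie algebra, and $\Delta=-\sum_kX_k^2$. For a word $I=(i_1,\dots,i_l)$, possibly empty, we put $X^I=X_{i_1}\cdots X_{i_l}$ and $|I|=l$. We write $L^p_0(G)$ for the functions of $L^p(G)$ with mean zero. The constants in $\lesssim$ may depend on $G$, the vector fields, and the exponents and words involved, but never on functions, points or scales.

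\paragraph{Distance and volume}
Let $|y|=|y^{-1}|$ be the Carnot-Carath\'eodory distance from $e$ to $y$. It is bounded on $G$. Integration along a horizontal path of length at most $2|y|$ gives, for smooth $h$,
\begin{equation}\label{mean-value}
|h(xy)-h(x)|\leq2|y|\sup_{|z|\leq2|y|}\sum_{k=1}^m|X_kh(xz)|.
\end{equation}
A ball of radius $r\leq1$ has measure comparable to $r^d$, where the integer $d\geq1$ is the local dimension \cite[Section V.4]{VSCC92}. The upper bound persists for $r\geq1$, since $G$ has measure $1$. Put
$$
\jp{y}=1+\frac{|y|}{r},\qquad\text{so that}\quad\jp{yz}\leq\jp{y}\jp{z}.
$$
Summing over dyadic annuli, we obtain for each $\varepsilon>0$
\begin{equation}\label{volume}
r^{-d}\int_G\jp{y}^{-d-\varepsilon}\dd y\lesssim1,\quad r>0.
\end{equation}

\paragraph{Heat kernel}
Our convention for convolution is
$$
(h*k)(x)=\int_Gh(z)k(z^{-1}x)\dd z=\int_Gh(xy)k(y^{-1})\dd y,
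$$
so that $X^I(h*k)=h*X^Ik$. The following standard facts can be found in \cite[Section V.4]{VSCC92}; see also \cite{ElR98} for \eqref{Gauss}.

\begin{thm}\label{th-heat}
The semigroup $T_t=\ee^{-t\Delta}$ is given by $T_th=h*K_t$, where $K_t$ is smooth, symmetric, strictly positive and of integral $1$. For each word $I$ there is $c>0$ such that
\begin{equation}\label{Gauss}
|X^IK_t(y)|\lesssim t^{-\frac{d+|I|}{2}}\ee^{-c|y|^2/t},\quad y\in G,\ 0<t\leq1.
\end{equation}
\end{thm}

Large times are handled by Doeblin's argument. Choose $0<\kappa<1$ with $K_1\geq\kappa$. If $h$ has mean zero, then $T_1h=h*(K_1-\kappa)$, so $\norm{T_1h}_q\leq(1-\kappa)\norm{h}_q$ for $1\leq q\leq\infty$. Hence $T_t$ decays exponentially on $L^q_0(G)$. Since $X^I(K_t-1)=[T_{t-1}(K_{1/2}-1)]*X^IK_{1/2}$, there is $\omega>0$ with
\begin{equation}\label{large-time}
\norm{X^I(K_t-1)}_\infty\lesssim\ee^{-\omega t},\quad t\geq1.
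\end{equation}
Use \eqref{Gauss} and \eqref{volume} when $r\leq1$, and \eqref{large-time} when $r\geq1$. For all $r>0$, this gives
\begin{align}
\int_Gr^{|I|}|X^IK_{r^2}(y)|\,\jp{y}^M\dd y&\lesssim1&&\text{for any $I$ and any $M\geq0$},\label{moment}\\
r^{|I|}|X^IK_{r^2}(y)|&\lesssim r^{-d}\jp{y}^{-d-1}&&\text{for any non-empty $I$}.\label{domination}
\end{align}

\paragraph{Fractional powers}
Let $1\leq p<\infty$ and $\alpha>0$. Let $-\Delta_p$ be the generator of $(T_t)$ on $L^p(G)$, and put $\Lambda=\Delta_p^{\alpha/2}$. The semigroup fixes the constants and is exponentially stable on $L^p_0(G)$. So $\Lambda$ vanishes on the constants, and its part in $L^p_0(G)$ is invertible, with inverse given by the usual formula \cite[Corollary 3.3.6]{Haa06}. In other words, $\dom\Lambda$ consists exactly of the functions
\begin{equation}\label{potential}
f=c+\frac1{\Gamma(\frac\alpha2)}\int_0^\infty t^{\frac\alpha2-1}T_tu\dd t,\quad c\in\mathbb{C},\ u\in L^p_0(G),
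\end{equation}
and then $c=\int_Gf$ and $u=\Lambda f$.

\paragraph{Trigonometric polynomials}
Let $\Pol$ be the algebra spanned by the coefficients of the finite-dimensional unitary representations of $G$. By the Peter-Weyl theorem, it is dense in $C(G)$. It is a union of finite-dimensional subspaces invariant under the $X_k$, on each of which $\Delta$ is symmetric and non-negative. Thus every element of $\Pol$ is a finite sum of eigenfunctions of $\Delta$. On an eigenfunction with eigenvalue $\lambda$, the operators $T_t$ and $\Lambda$ act as $\ee^{-t\lambda}$ and $\lambda^{\alpha/2}$, and $\lambda=0$ occurs only for constants. For elements of $\Pol$, the integrals \eqref{potential} and \eqref{Calderon} therefore converge in a finite-dimensional space, and we may differentiate under the integral sign.

\section{The Leibniz rule}
\label{sec-Leibniz}

In this section, $1<p<\infty$ and $\gamma=\alpha-\frac dp>0$. We fix an integer $N>\alpha+d+1$ and put
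$$
Q_r=\frac{2}{\Gamma(N)}(r^2\Delta)^NT_{r^2},\quad r>0.
$$
Testing on eigenfunctions, we see that for $h\in\Pol$
\begin{equation}\label{Calderon}
h=\int_Gh+\int_0^\infty Q_rh\,\frac{\dd r}r
\quad\text{and}\quad
\Lambda h=\frac{\Gamma(N)}{\Gamma(N-\frac\alpha2)}\int_0^\infty r^{-\alpha}Q_rh\,\frac{\dd r}r.
\end{equation}
In the three lemmas below, $f\in\Pol$ is non-constant, $\norm{f}_\infty\leq1$ and $u=\Lambda f$.

\paragraph{A weighted average}
Define
$$
A_rh(x)=r^{-d}\int_Gh(xy)\jp{y}^{-d-1}\dd y
\quad\text{and}\quad
w_r=r^\alpha\big(A_r|u|^p\big)^{\frac1p}>0.
$$
The operator $A_r$ is symmetric, and $A_r1\lesssim1$ by \eqref{volume}. For $h\geq0$, the formula shows that $r^dA_rh$ increases with $r$, that $r^{-1}A_rh$ decreases with $r$, and that $A_rh(xy)\leq\jp{y}^{d+1}A_rh(x)$. Consequently
\begin{gather}
\Big(\frac sr\Big)^\gamma\leq\frac{w_s(x)}{w_r(x)}\leq\Big(\frac sr\Big)^{\alpha+1},\quad 0<r\leq s,\label{w-scale}\\
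\jp{y}^{-d-1}\leq\frac{w_r(xy)}{w_r(x)}\leq\jp{y}^{d+1},\quad x,y\in G.\label{w-space}
\end{gather}

\begin{lemma}\label{lem-Q}
For each word $I$, we have $r^{|I|}|X^IQ_rf|\lesssim\min(1,w_r)$.
\end{lemma}

\begin{proof}
After expanding $\Delta^N$, it suffices to bound $r^{|J|}|X^JT_{r^2}f|$ for $|J|=|I|+2N$. The bound $1$ comes from \eqref{moment}. For $s\geq r$, the estimate \eqref{domination} gives
$$
|X^JT_{s^2}u|\lesssim s^{-|J|}A_s|u|\leq s^{1-|J|}r^{-1}A_r|u|.
$$
Apply $X^JT_{r^2}$ to \eqref{potential} and take $s^2=r^2+t$. As $|J|>\alpha+1$, we get
$$
r^{|J|}|X^JT_{r^2}f|\lesssim r^{|J|-1}A_r|u|\int_0^\infty t^{\frac\alpha2-1}(r^2+t)^{\frac{1-|J|}2}\dd t\lesssim r^\alpha A_r|u|.
$$
By H\"older's inequality, $r^\alpha A_r|u|\lesssim w_r$.
\end{proof}

\paragraph{The defect at one scale}
The Leibniz defect is quadratic in $f$, and this yields an exponent larger than $1$.

\begin{lemma}\label{lem-defect}
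The function $E_r=Q_r(f^2)-2fQ_rf$ satisfies $|E_r|\lesssim\min(1,w_r)^{1+\frac1N}$.
\end{lemma}

\begin{proof}
We have $|E_r|\lesssim1$ by \eqref{moment}. So we may fix $x$ and $r$ with $W=w_r(x)\leq1$. Split $f=g+h$, where
$$
g=\int_Gf+\int_r^\infty Q_sf\,\frac{\dd s}s
\quad\text{and}\quad
h=\int_0^rQ_sf\,\frac{\dd s}s.
$$
Lemma \ref{lem-Q} and \eqref{w-scale} give $|h|\lesssim w_r\int_0^r(s/r)^\gamma\frac{\dd s}s\lesssim w_r$. If $0<\theta\leq1$ and $|I|\geq\theta N$, then $|I|>\theta(\alpha+1)$. Since $\min(1,w_s)\leq w_s^\theta$, they also give
\begin{equation}\label{smooth-part}
r^{|I|}|X^Ig|\lesssim\int_r^\infty\Big(\frac rs\Big)^{|I|}w_s^\theta\,\frac{\dd s}s
\leq w_r^\theta\int_r^\infty\Big(\frac rs\Big)^{|I|-\theta(\alpha+1)}\frac{\dd s}s\lesssim w_r^\theta.
\end{equation}

Write $F\prec W^\theta$ when $|F(xy)|\lesssim W^\theta\jp{y}^M$ for all $y\in G$, with $M$ independent of $f$, $x$ and $r$. Such bounds can be multiplied. Put $a=g-g(x)$ and $b=h-h(x)$. By \eqref{w-space}, the preceding estimates yield
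$$
b\prec W,\qquad r^{|I|}X^Ia\prec W\ \text{ if }|I|\geq N,\qquad r^{|I|}X^Ia\prec W^{\frac1N}\ \text{ for every }I.
$$
For non-empty $I$, the last bound is \eqref{smooth-part} with $\theta=\frac1N$. For the empty word, it follows from the case $|I|=1$ and \eqref{mean-value}.

By the ordinary product rule, $(r^2\Delta)^N(a^2)$ is a fixed linear combination of products $r^{|I|}X^Ia\cdot r^{|J|}X^Ja$ with $|I|+|J|=2N$. In each product, one of the two words has length at least $N$. Using also $W\leq1$, we obtain
$$
(r^2\Delta)^N(a^2)\prec W^{1+\frac1N}
\quad\text{and}\quad
2ab+b^2\prec W^{1+\frac1N}.
$$
Finally, $Q_r1=0$ and $f-f(x)=a+b$, so
$$
E_r(x)=Q_r\big[(f-f(x))^2\big](x)=\frac2{\Gamma(N)}T_{r^2}\big[(r^2\Delta)^N(a^2)\big](x)+Q_r\big[2ab+b^2\big](x).
$$
By \eqref{moment}, both terms are $\lesssim W^{1+\frac1N}$ in modulus.
\end{proof}

\paragraph{Summation over the scales}
The next lemma takes the place of square function and maximal estimates.

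\begin{lemma}\label{lem-sum}
The function $\displaystyle S=\int_0^\infty r^{-\alpha}\min(1,w_r)^{1+\frac1N}\frac{\dd r}r$ satisfies $\norm{S}_p\lesssim\norm{u}_p$.
\end{lemma}

\begin{proof}
Put $\varphi_r=\min(w_r,w_r^{-1})^{\frac1N}$. By \eqref{w-scale}, for each $x$ the continuous function $r\mapsto w_r(x)$ takes the value $1$ at some $\rho>0$, and $\varphi_r(x)\leq\min(r/\rho,\rho/r)^{\frac\gamma N}$. Hence
\begin{equation}\label{phi}
\int_0^\infty\varphi_r(x)\frac{\dd r}r\leq\frac{2N}\gamma,\quad x\in G.
\end{equation}
By \eqref{w-space}, we have $\varphi_r(xy)\leq\jp{y}^{(d+1)/N}\varphi_r(x)$. As $N>d+1$, the estimate \eqref{volume} gives $A_r\varphi_r\lesssim\varphi_r$.

Now $\min(1,w_r)^{1+\frac1N}\leq w_r\varphi_r$. H\"older's inequality for the measure $\varphi_r\frac{\dd r}r$, whose mass is bounded by \eqref{phi}, shows that
$$
S^p\leq\bigg(\int_0^\infty\big(A_r|u|^p\big)^{\frac1p}\varphi_r\frac{\dd r}r\bigg)^p\lesssim\int_0^\infty\big(A_r|u|^p\big)\,\varphi_r\frac{\dd r}r.
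$$
We integrate over $G$, then use the symmetry of $A_r$ and \eqref{phi} once more:
\[
\int_GS^p\lesssim\int_0^\infty\!\!\int_G|u|^p\,A_r\varphi_r\,\frac{\dd r}r\lesssim\int_G|u|^p\int_0^\infty\varphi_r\frac{\dd r}r\lesssim\int_G|u|^p.\qedhere
\]
\end{proof}

\begin{prop}\label{prop-Leibniz}
The inequality \eqref{Leibniz} holds for all $f,g\in\Pol$.
\end{prop}

\begin{proof}
Let $f\in\Pol$ be non-constant with $\norm{f}_\infty\leq1$. By \eqref{Calderon} and Lemma \ref{lem-defect},
$$
|\Lambda(f^2)-2f\Lambda f|\lesssim\int_0^\infty r^{-\alpha}|E_r|\frac{\dd r}r\lesssim S.
$$
Lemma \ref{lem-sum} then gives $\norm{\Lambda(f^2)}_p\lesssim\norm{\Lambda f}_p$, which is also true for constant $f$. If $\norm{f}_\infty=\norm{g}_\infty=1$, the identity $fg=(\frac{f+g}2)^2-(\frac{f-g}2)^2$ yields $\norm{\Lambda(fg)}_p\lesssim\norm{\Lambda f}_p+\norm{\Lambda g}_p$. The general case follows by rescaling $f$ and $g$ separately.
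\end{proof}

\section{Quantum compact metric spaces}
\label{sec-metric}

\paragraph{The definition in the commutative case}
In $C(G)$, the Jordan product is the pointwise product and the Lie product is zero. The definition used in \cite[Section 4]{Arh22} therefore reads as follows. A seminorm $\norm{\cdot}$, defined on a subspace $D$ of $C(G,\mathbb{R})$, makes $C(G)$ a $(C,0)$-quasi-Leibniz quantum compact metric space when:
\begin{enumerate}
\item $D$ is dense and the null space of $\norm{\cdot}$ is $\mathbb{R}1$;
\item the ball $\{f\in D:\norm{f}\leq1\}$ is closed for the uniform norm;
\item the distance $\mathrm{dist}_{\mathrm{MK}}(\mu,\nu)=\sup\{|\mu(f)-\nu(f)|:f\in D,\ \norm{f}\leq1\}$ induces the weak* topology on the states of $C(G)$;
\item for $f,g\in D$, we have $fg\in D$ and $\norm{fg}\leq C(\norm{f}\,\norm{g}_\infty+\norm{f}_\infty\norm{g})$.
\end{enumerate}

\paragraph{The Sobolev seminorms}
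We take $\norm{f}_{\dot L^p_\alpha(G)}=\norm{\Lambda f}_p$, with $D$ the space of real functions in $C(G)\cap\dom\Lambda$. The following lemma is independent of Section \ref{sec-Leibniz}.

\begin{lemma}\label{lem-compact}
Suppose $1<p<\infty$ and $\alpha p>d$. Then
$$
B=\Big\{f\in\dom\Lambda:\int_Gf=0,\ \norm{\Lambda f}_p\leq1\Big\}
$$
is a compact subset of $C(G)$. In particular, $\dom\Lambda\subset C(G)$.
\end{lemma}

\begin{proof}
For $t\leq1$, we have $\norm{K_t}_{p^*}\leq\norm{K_t}_\infty^{1/p}\norm{K_t}_1^{1/p^*}\lesssim t^{-\frac d{2p}}$. With \eqref{large-time}, this shows that
\begin{equation}\label{kernel}
k=\frac1{\Gamma(\frac\alpha2)}\int_0^\infty t^{\frac\alpha2-1}(K_t-1)\dd t
\end{equation}
converges absolutely in $L^{p^*}(G)$. By \eqref{potential}, $B$ is the set of functions $f=u*k$ with $u$ in the closed unit ball of $L^p_0(G)$. For these functions, H\"older's inequality gives
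$$
|f(x)|\leq\norm{k}_{p^*}
\quad\text{and}\quad
|f(xy)-f(x)|\leq\norm{k(\cdot\,y)-k}_{p^*}\xrightarrow[y\to e]{}0.
$$
So $B$ is relatively compact in $C(G)$ by the Arzel\`a-Ascoli theorem. To see that it is closed, let $u_j*k\in B$ converge uniformly to $f$. A subsequence of $(u_j)$ converges weakly to some $u$ in the unit ball of $L^p_0(G)$. Along it, $u_j*k\to u*k$ pointwise, so $f=u*k\in B$.
\end{proof}

\begin{thm}\label{th-main}
Let $G$ be a compact connected Lie group with a family $(X_1,\dots,X_m)$ of left-invariant H\"ormander vector fields of local dimension $d$. Let $\alpha>0$ and $\max\{1,\frac d\alpha\}<p<\infty$. Then there is $C>0$ such that $\big(C(G),\norm{\cdot}_{\dot L^p_\alpha(G)}\big)$ is a $(C,0)$-quasi-Leibniz quantum compact metric space. Moreover, \eqref{Leibniz} holds for all complex functions $f,g\in\dom\Lambda$.
\end{thm}

\begin{proof}
We check the four conditions in order.

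1. The domain of $\Lambda$ contains $\Pol$, and by \eqref{potential} it is stable under conjugation. So $D$ is dense. The same formula shows that $\Lambda f=0$ exactly when $f$ is constant.

2. The set $\{f\in\dom\Lambda:\norm{\Lambda f}_p\leq1\}$ is the inverse image of $B$ under the continuous map $f\mapsto f-\int_Gf$ of $C(G)$. It is closed by Lemma \ref{lem-compact}, and so is its intersection with $C(G,\mathbb{R})$.

3. This step is Rieffel's argument \cite{Rie98}. A difference of states vanishes on constants, so the supremum defining $\mathrm{dist}_{\mathrm{MK}}$ may be taken over the real functions in $B$. In particular, it is finite. States have norm $1$, so a weak* convergent net of states converges uniformly on the compact set $B$, hence for $\mathrm{dist}_{\mathrm{MK}}$. Conversely, since $D$ is dense, $\mathrm{dist}_{\mathrm{MK}}$ separates states and convergence for it implies weak* convergence.

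4. Let $f,g\in\dom\Lambda$. Choose $u_j\in\Pol$ of mean zero with $u_j\to\Lambda f$ in $L^p(G)$, and put $f_j=\int_Gf+u_j*k$. Then $f_j\in\Pol$, $\Lambda f_j=u_j$ and $f_j\to f$ uniformly. Approximate $g$ by $g_j$ in the same way. Then $f_jg_j\to fg$ uniformly, and Proposition \ref{prop-Leibniz} gives
$$
\limsup_j\norm{\Lambda(f_jg_j)}_p\leq C\big(\norm{\Lambda f}_p\norm{g}_\infty+\norm{f}_\infty\norm{\Lambda g}_p\big).
$$
By the closedness proved in step 2, $fg$ belongs to $\dom\Lambda$ and satisfies \eqref{Leibniz}.
\end{proof}

\begin{remark}
The condition $p>1$ is automatic when $\alpha\leq d$, and it is assumed in the lemmas on which \cite[Theorem 4.6]{Arh22} rests. It cannot be dropped. If $p=1$ and $\alpha>d$, then \eqref{kernel} converges uniformly. The functions $(K_t-1)*k=K_t*k$ have seminorm at most $2$ and tend uniformly to $k$ as $t\to0$. If $k$ were in $\dom\Lambda$, then $K_t-1=K_t*\Lambda k$ would converge in $L^1(G)$. This is impossible, since $K_t$ concentrates at $e$. So condition 2 fails.
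\end{remark}

\begin{remark}
The sharpness of $p>d/\alpha$ is shown in \cite[Remark 4.7]{Arh22} by an example on $\mathbb{T}^2$. In fact, on every $G$ and whenever $1<p\leq d/\alpha$, the distance between $\delta_e$ and the Haar measure is infinite.

Suppose that it is finite. Then $\Lambda f\mapsto f(e)-\int_Gf$ is an $L^p$-bounded linear form on $\Lambda(D)$. As $t\to0$, the functions $u_t=t^{\frac d{2p^*}}(K_t-1)$ are bounded in $L^p(G)$ and tend to $0$ in $L^1(G)$, hence weakly in $L^p(G)$. Let $f_t\in D$ be given by \eqref{potential} with $c=0$ and $u=u_t$. It follows that $f_t(e)\to0$. On the other hand, $K_s(e)=\norm{K_{s/2}}_2^2\geq1$ for all $s$, and $K_s(e)\gtrsim s^{-d/2}$ for $s\leq1$ by \cite[Section V.4]{VSCC92}. For small $t$, we reach the contradiction
$$
f_t(e)\gtrsim t^{\frac d{2p^*}}\int_0^ts^{\frac\alpha2-1}\big(K_{t+s}(e)-1\big)\dd s\gtrsim t^{\frac12(\alpha-\frac dp)}\geq1.
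$$
\end{remark}

\end{document}
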